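\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\vt}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{On minimal affinizations and the poles of their $l$-weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hernandez's theorems on minimal affinizations: in types $A$, $B$ they are thin, special and antispecial, and in types $C$, $D$, $F_4$ a large class of them is special or antispecial. The proof works directly with the Drinfeld relations and the poles of the $l$-weights. In type $G_2$ the original statement, that all minimal affinizations are both special and antispecial, is false. We prove that each of them has one of the two properties, and we determine exactly which have both.
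\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $\Glie$ is a complex simple Lie algebra, and $q$ is a non-zero complex number of infinite multiplicative order.

A simple $\U_q(\Glie)$-module does not usually extend to the quantum loop algebra $\U_q(\Lo\Glie)$. Chari \cite{C} introduced minimal affinizations as the smallest substitutes for such an extension. They include the Kirillov-Reshetikhin modules, and one would like to know their $q$-characters \cite{FR}. The Frenkel-Mukhin algorithm \cite{FM} computes the $q$-character of any module which is special, that is, which has only one dominant monomial.

Hernandez \cite[Theorems 3.8, 3.9, 3.10]{H2} stated that minimal affinizations are special and antispecial in types $A$, $B$, $G_2$, that they are thin in types $A$, $B$, and that certain families in types $C$, $D$, $F_4$ are special or antispecial. In the present paper we give a new proof of all these statements, except for one which is false. In type $G_2$, with node $1$ long, the minimal affinization
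$$L(Y_{2,q^{-5}}Y_{2,q^{-3}}Y_{2,q^{-1}}Y_{1,q^6})$$
has the second dominant monomial $Y_{1,1}$. Theorem \ref{main} replaces the $G_2$ statement by a necessary and sufficient condition.

The proof rests on one observation (Lemma \ref{key}). In a simple module, on a subspace stable under the raising operators, the lowering currents have no more poles than the Cartan currents. This gives a criterion for thinness which only involves poles of $l$-weights (Proposition \ref{crit}). In types $A$ and $B$ we apply it to a set of monomials defined by linear inequalities, and the verification amounts to looking at the arrows around one vertex of a quiver. The families in types $C$, $D$, $F_4$, $G_2$ then follow together from type $A$, by one telescoping sum.

Let us compare with the known proofs. The argument of \cite{H2} builds on the special property of Kirillov-Reshetikhin modules \cite{H1} and on an elimination theorem, and requires a long case analysis in type $B$. In type $A$, thinness for Yangians goes back to the theory of tame modules, see \cite{NT}. The closest work to ours is that of Mukhin and Young \cite{MY1}, who treat the larger class of snake modules in types $A$, $B$. They prove a criterion \cite[Theorem 3.4]{MY1} by means of the $q$-characters of simple and Weyl modules for $\U_q(\Lo sl_2)$, and they verify it by a series of lemmas on non-overlapping paths. Li and Mukhin \cite{LM} handle type $G_2$ with the truncated form of that criterion \cite[Theorem 2.1]{MY2}. Recently Naoi \cite{N} obtained the special property of snake modules, and of certain minimal affinizations of types $C$, $F_4$, $G_2$, from critical $K$-theory and generalized preprojective algebras. The proof below uses no representation theory of $\U_q(\Lo sl_2)$, no tensor products, no paths or tableaux and no geometry. It assumes no module to be special or thin beforehand.

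Several ingredients come from elsewhere. The decomposition of Lemma \ref{dec} is known \cite{MY1, Y}. For the highest weight line, the argument of Lemma \ref{key} is the classical one of \cite{CP1}, and for the whole module it has a Yangian analog in \cite{GW}. Proposition \ref{crit} is modelled on the criteria of \cite{MY1, MY2}. The correspondence between simple poles and addable or removable boxes is familiar from constructions of thin modules, see \cite{LY, FrM, DM}. Our quiver is that of Hernandez and Leclerc \cite{HL} with boundary columns added, our configurations are cuts in the sense of \cite{HI}, and we handle them by height functions as in \cite{P}. Lemma \ref{neg} is the right-negativity argument of \cite{FM}, and the symmetry of Lemma \ref{sym} is used as in \cite{H2}. The above example in type $G_2$ may already have been noticed in connection with \cite{LM}, and we claim no priority for it.

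The paper is organized as follows. Section \ref{back} collects the standard facts that we use, and Section \ref{res} states the theorem. Section \ref{prel} contains the arguments which do not depend on the type. The theorem is proved in Section \ref{proof}, and Section \ref{app} gives an application to $q$-characters.

\section{Background}\label{back}

\subsection{Quantum loop algebras}
Let $C$ be the Cartan matrix of $\Glie$, indexed by $I=\{1,\dots,n\}$ as in \cite{K}. Let $r_i$ be the coprime positive integers for which $B_{i,j}=r_iC_{i,j}$ is symmetric, and put $q_i=q^{r_i}$. Node $1$ is long in types $B$, $F_4$, $G_2$ and short in type $C$. We regard $C_2$ as $B_2$. We write $\one(\cdot)$ for the truth value, $0$ or $1$, of a condition.

The algebra $\U_q(\Lo\Glie)$ has Drinfeld generators $x^\pm_{i,r}$, $k_i^{\pm1}$, $h_{i,s}$, where $i\in I$, $r\in\ZZ$, $s\in\ZZ\setminus\{0\}$. The $k_i$ and $h_{i,s}$ generate a commutative subalgebra $\U^0$. Put
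$$\phi_i^\pm(z)=k_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{s>0}h_{i,\pm s}z^{\pm s}\Big),\qquad \sum_{r\in\ZZ}\Phi_i(r)z^r=\frac{\phi_i^+(z)-\phi_i^-(z)}{q_i-q_i^{-1}}.$$
We need the relations
\begin{gather}
k_jx^\pm_{i,r}k_j^{-1}=q^{\pm B_{i,j}}x^\pm_{i,r},\qquad [h_{j,s},x^\pm_{i,r}]=\pm\frac{[sB_{i,j}]_q}{s}\,x^\pm_{i,r+s},\label{R1}\\
[x^+_{j,s},x^-_{i,r}]=\delta_{i,j}\Phi_i(r+s),\label{R2}\\
x^-_{i,r+1}x^-_{j,s}-q^{-B_{i,j}}x^-_{j,s}x^-_{i,r+1}=q^{-B_{i,j}}x^-_{i,r}x^-_{j,s+1}-x^-_{j,s+1}x^-_{i,r},\label{R3}\\
[x^-_{i,r},x^-_{j,s}]=0\quad\text{if }B_{i,j}=0.\label{R4}
\end{gather}

\subsection{Monomials and their poles}
All modules are finite dimensional and of type $1$. To a monomial $M=\prod Y_{i,a}^{u_{i,a}(M)}$ in the variables $Y_{i,a}$ ($i\in I$, $a\in\CC^*$) we attach the rational functions
$$\psi_i^M(z)=\prod_{a}\Big(q_i\frac{1-zaq_i^{-1}}{1-zaq_i}\Big)^{u_{i,a}(M)}.$$
By \cite{FR}, a module $V$ is the direct sum of its $l$-weight spaces $V_M$. Here $V_M$ is the generalized eigenspace of $\U^0$ for which the eigenvalues of $\phi^+_i(z)$ and $\phi_i^-(z)$ are the expansions of $\psi_i^M$ at $0$ and at $\infty$. We put $\M(V)=\{M\mid V_M\neq0\}$ and $\chi_q(V)=\sum_M\dim(V_M)M$.

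A monomial is dominant (resp. antidominant) if all its exponents are $\geq0$ (resp. $\leq 0$). The module $V$ is \emph{special} (resp. \emph{antispecial}) if $\chi_q(V)$ has only one dominant (resp. antidominant) monomial. It is \emph{thin} if $\dim V_M\leq1$ for all $M$.

We call the elements of $I\times\CC^*$ \emph{vertices}. For a vertex $\xi=(i,a)$, the order of the pole of $\psi^M_i$ at $z=a^{-1}$ is
$$\pi_\xi(M)=u_{i,aq_i^{-1}}(M)-u_{i,aq_i}(M).$$
We say that $\xi$ is a \emph{pole} of $M$ if $\pi_\xi(M)>0$. The monomials
$$A_{i,a}=Y_{i,aq_i^{-1}}Y_{i,aq_i}\prod_{j\neq i}\ \prod_{p=0}^{-C_{j,i}-1}Y^{-1}_{j,aq^{C_{j,i}+1+2p}}$$
are multiplicatively independent \cite{FR}. They satisfy
\begin{equation}\label{psiA}
\psi_j^{A_{i,a}}(z)=q^{B_{i,j}}\frac{1-zaq^{-B_{i,j}}}{1-zaq^{B_{i,j}}},
\end{equation}
and therefore
\begin{equation}\label{piA}
\pi_{(j,b)}(A_{i,a}^{-1})=\one(b=aq^{-B_{i,j}})-\one(b=aq^{B_{i,j}}).
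\end{equation}

\subsection{Simple modules}
The simple modules $L(m)$ are labelled by their highest monomials $m$, which are the dominant monomials \cite{CP2}. The module $L(m)$ is generated from its highest weight line by the $x^-_{i,r}$, and this line is the common kernel of the $x^+_{i,r}$. In particular, every non-zero subspace stable under the $x^+_{i,r}$ contains it. The same holds for the lowest weight line, with $x^+$ and $x^-$ exchanged.

We write $M\leq m$ if $M=m\prod_\xi A_\xi^{-v_\xi}$ with all $v_\xi\geq0$. We then call $\sum_\xi v_\xi$ the \emph{depth} of $M$, and we say that $M$ \emph{involves} $\xi$ if $v_\xi>0$.

Twisting by an automorphism multiplies all spectral parameters by any given constant, and we use this freely. Finally we need two standard facts.
\begin{itemize}
\item There is an involution $\sigma$ of $\U_q(\Lo\Glie)$ with $\sigma(x^\pm_{i,r})=x^\mp_{i,-r}$ and $\sigma(\phi_i^\pm(z))=\phi_i^\mp(z^{-1})$ \cite[Proposition 1.6]{C}.
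\item The lowest monomial of $L(m)$ is obtained from $m$ by $Y_{i,a}\mapsto Y^{-1}_{\bar\imath,\kappa a}$. Here $\kappa$ is a power of $q$ depending only on $\Glie$, and $i\mapsto\bar\imath$ is the diagram involution induced by $-w_0$ \cite[Corollary 6.9]{FM}.
\end{itemize}

\section{Minimal affinizations and main results}\label{res}

\subsection{Classification}
Let $\lambda=\sum_i\lambda_i\Lambda_i$ be a dominant weight. For $(a_i)\in(\CC^*)^I$ put
\begin{equation}\label{defm}
m=\prod_{i\in I}\prod_{p=1}^{\lambda_i}Y_{i,a_iq_i^{\lambda_i-2p+1}},\qquad a_i^\pm=a_iq_i^{\pm\lambda_i}.
\end{equation}
Then $\pi_{(i,b)}(m)=\one(b=a_i^+)-\one(b=a_i^-)$. Consider the conditions
\begin{itemize}
\item[(I)] $a_i^-=a_j^+q^{-B_{i,j}}$ for all adjacent nodes $i<j$,
\item[(II)] $a_j^-=a_i^+q^{-B_{i,j}}$ for all adjacent nodes $i<j$.
\end{itemize}
These are conditions (I) and (II) of \cite[Section 3.2]{H2}, written edge by edge. In type $D$, when $\lambda_{n-1}=\lambda_n$, each of them gives $a_{n-1}=a_n$.

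In types $A$, $B$, $C$, $F_4$, $G_2$, the minimal affinizations of highest weight $\lambda$ are exactly the $L(m)$ with $m$ as in \eqref{defm} satisfying (I) or (II) \cite{C, CP3, CP4}. We use this classification only to name the modules.

\subsection{Main results}

\begin{thm}\label{main}
Let $m$ be as in \eqref{defm} and satisfy (I) or (II).
\begin{enumerate}
\item In types $A$ and $B$, the module $L(m)$ is thin, special and antispecial.
\item Suppose that $\Glie$ is of type $C$ or $F_4$ and $\lambda_n=0$, or of type $D$ and $\lambda_{n-1}=\lambda_n$, or of type $G_2$. Then $L(m)$ is special under (II) and antispecial under (I).
\item In type $G_2$, the module $L(m)$ is both special and antispecial if and only if $\lambda_1=0$ or $\lambda_2\leq2$.
\end{enumerate}
\end{thm}

This contains Theorems 3.9 and 3.10 of \cite{H2}, and every case of its Theorem 3.8 which is true.

\section{Preliminary results}\label{prel}

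In this section $\Glie$ is arbitrary, $m$ is a dominant monomial and $V=L(m)$. We write $\xi=(i,a)$ and $\eta=(j,b)$ for vertices.

\subsection{Components of the currents}

\begin{lem}\label{dec}
In $\mathrm{End}(V)$ there are finite decompositions
$$x^+_{i,r}=\sum_aE_{(i,a)}(r),\qquad x^-_{i,r}=\sum_aF_{(i,a)}(r),\qquad \Phi_i(r)=\sum_a\Phi_{(i,a)}(r),$$
in which the term of index $(i,a)$ is $a^r$ times a polynomial in $r$. Moreover:
\begin{enumerate}
\item $E_\xi(r)V_M\subset V_{MA_\xi}$ and $F_\xi(r)V_M\subset V_{MA_\xi^{-1}}$.
\item $[E_\eta(s),F_\xi(r)]=\delta_{\xi,\eta}\Phi_\xi(r+s)$, and \eqref{R3}, \eqref{R4} hold with $F_\xi(\cdot)$, $F_\eta(\cdot)$ in place of $x^-_{i,\cdot}$, $x^-_{j,\cdot}$.
\item If $w\in V_M$ is a common eigenvector of $\U^0$, then $\Phi_\xi(r)w=a^rp(r)w$. The polynomial $p$ has degree $\pi_\xi(M)-1$ if $\xi$ is a pole of $M$, and is zero otherwise.
\end{enumerate}
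\end{lem}

\begin{proof}
Fix $i$ and a sign, and consider the span of the $x^\pm_{i,r}$ in $\mathrm{End}(V)$. By \eqref{R1}, a multiple $T$ of $\mathrm{ad}\,h_{i,1}$ acts on this span by $x^\pm_{i,r}\mapsto x^\pm_{i,r+1}$, and it is invertible. Decompose $x^\pm_{i,r}=T^rx^\pm_{i,0}$ along the generalized eigenspaces of $T$. On the one with eigenvalue $a$, the operator $\mathrm{ad}\,h_{j,s}$ has the single eigenvalue $\pm[sB_{i,j}]_qa^s/s$. By \eqref{psiA}, this is the value of the $l$-weight $A_{i,a}^{\pm1}$ on $h_{j,s}$. This proves (1).

The decomposition of $\Phi_i(r)$ comes from \eqref{R2}. To get (2), compare the terms in $a^rb^s$ in \eqref{R2}, \eqref{R3} and \eqref{R4}. For (3), expand $\psi_i^M$ in partial fractions. The expansions of $(1-az)^{-k}$ at $0$ and at $\infty$ differ by $\sum_{r\in\ZZ}\binom{r+k-1}{k-1}a^rz^r$.
\end{proof}

Thus $V$ is spanned by products of operators $F_\xi(r)$ applied to a highest weight vector, and $M\leq m$ for all $M\in\M(V)$. Parts (2) and (3) also give:

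\begin{cor}\label{exist}
If $\xi$ is a pole of $M\in\M(V)$, then $MA_\xi$ or $MA_\xi^{-1}$ lies in $\M(V)$.
\end{cor}

\subsection{Poles of the lowering operators}
We put $F_\xi=F_\xi(0)$.

\begin{lem}\label{key}
Let $W\subset V$ be a sum of one-dimensional $l$-weight spaces which is stable under all $E_\eta(s)$.
\begin{enumerate}
\item If $\pi_\xi(M)\leq0$ for all monomials $M$ of $W$, then $F_\xi(r)=0$ on $W$.
\item If $\pi_\xi(M)\leq1$ for all monomials $M$ of $W$, then $F_\xi(r)=a^rF_\xi$ on $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G=F_\xi(r)$ in case (1) and $G=F_\xi(r)-a^rF_\xi$ in case (2). By Lemma \ref{dec}, all commutators $[E_\eta(s),G]$ vanish on $W$. So $GW$ is stable under all $E_\eta(s)$. It does not contain the highest weight line, since $G$ lowers weights. Hence $GW=0$.
\end{proof}

For a set $\Omega$ of vertices, let $V^\Omega$ be the sum of the $V_M$ such that $M$ involves only vertices of $\Omega$. It is stable under all $E_\eta(s)$.

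\begin{cor}\label{exit}
Suppose that $V^\Omega$ is thin. If $M\in\M(V)$ is not a monomial of $V^\Omega$, then $M$ involves a vertex $\xi\notin\Omega$ which is a pole of some monomial of $V^\Omega$.
\end{cor}

\begin{proof}
Take a non-zero vector of $V_M$ obtained by applying operators $F_\xi(r)$ to a highest weight vector. The first one to be applied with $\xi\notin\Omega$ does not vanish on $V^\Omega$. Now use Lemma \ref{key} (1).
\end{proof}

\subsection{A criterion for thinness}
Fix $\Omega$ and a set $S$ of monomials containing $m$. For $M\in S$ and $\xi\in\Omega$, we say that $\xi$ is \emph{addable} at $M$ if $MA_\xi^{-1}\in S$, and \emph{removable} at $M$ if $MA_\xi\in S$.

\begin{prop}\label{crit}
Assume the following.
\begin{itemize}
\item[(a)] No vertex is removable at $m$.
\item[(b)] For $M\in S$ and $\xi\in\Omega$ we have $\pi_\xi(M)\leq1$, with equality if and only if $\xi$ is addable or removable at $M$.
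\item[(c)] If $M$ is any monomial, $\xi\neq\eta$ are in $\Omega$ and $MA_\xi,MA_\eta\in S$, then $M\in S$ and $MA_\xi A_\eta\in S$.
\end{itemize}
Then $V^\Omega$ is thin and its monomials lie in $S$.
\end{prop}

\begin{proof}
We show by induction on the depth that each monomial $M$ of $V^\Omega$ satisfies
$$M\in S,\qquad \dim V_M=1,\qquad V_M=F_\xi V_{MA_\xi}\ \text{ for every $\xi$ removable at $M$}.$$
For $M=m$ this follows from (a). Suppose that it holds up to depth $d$, and let $W$ be the part of $V^\Omega$ of depth $\leq d$. By (b) and Lemma \ref{key} (2), $F_\xi(r)=a^rF_\xi$ on $W$ for all $\xi\in\Omega$. So on the part of $W$ of depth $<d$, relation \eqref{R3} becomes
\begin{equation}\label{comm}
(a-q^{-B_{i,j}}b)F_\xi F_\eta=(q^{-B_{i,j}}a-b)F_\eta F_\xi\qquad(\xi,\eta\in\Omega).
\end{equation}
Taking $\xi=\eta$, we see that $F_\xi^2=0$ there.

Let $M'$ be a monomial of $V^\Omega$ of depth $d+1$. We have
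\begin{equation}\label{span}
V_{M'}=\sum_{\eta\in\Omega}F_\eta V_{M'A_\eta},
\end{equation}
and each non-zero space $V_{M'A_\eta}$ lies in $W$. Choose $\xi$ and $w\in V_M$, where $M=M'A_\xi$, such that $F_\xi w\neq0$.

Suppose that $M'\notin S$. Then $\xi$ is not addable at $M$. It is not removable either, for otherwise $F_\xi w\in F_\xi^2V_{MA_\xi}=0$. So $\pi_\xi(M)\leq0$ and $V_{MA_\xi}=0$, whence
$$E_\xi(s)F_\xi w=F_\xi E_\xi(s)w+\Phi_\xi(s)w=0.$$
For $\eta\neq\xi$, condition (c) gives $V_{M'A_\eta}=0$, so $E_\eta(s)F_\xi w=0$ as well. This contradicts the simplicity of $V$. Hence $M'\in S$.

Now let $\eta\neq\xi$ be removable at $M'$. By (c), $M''=MA_\eta$ lies in $S$, so $V_M=F_\eta V_{M''}$. The vertex $\xi$ is addable at both $M$ and $M''$, so $\pi_\xi(A_\eta)=0$ by (b). By \eqref{piA}, this means that $B_{i,j}=0$ or $a\neq bq^{\pm B_{i,j}}$. So by \eqref{R4} or \eqref{comm}, $F_\xi F_\eta$ is a non-zero multiple of $F_\eta F_\xi$ on $V_{M''}$. Thus
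$$0\neq F_\xi V_M=F_\eta F_\xi V_{M''}\subset F_\eta V_{M'A_\eta}.$$
The last space has dimension at most $1$, so the inclusion is an equality. Only removable $\eta$ contribute to \eqref{span}, and we have shown that they all contribute the same line. This completes the induction.
\end{proof}

\subsection{Additional preliminary results}

\begin{lem}\label{neg}
Let $b\in\CC^*$, and suppose that $m$ is a product of variables $Y_{i,bq^p}$ with integers $p\leq0$. If $M\leq m$ involves a vertex $(j,b)$, then $M$ is not dominant.
\end{lem}

\begin{proof}
Among the vertices $(i,bq^p)$ involved in $M$, choose one with $p+r_i$ maximal. Then $p+r_i>0$. The variables with positive exponent in $A^{-1}_{i',bq^{p'}}$ have parameters $bq^{p''}$ with $p''<p'+r_{i'}$. So nothing cancels the factor $Y^{-1}_{i,bq^{p+r_i}}$ of $A^{-1}_{i,bq^p}$.
\end{proof}

\begin{lem}\label{sym}
To prove Theorem \ref{main}, it is enough to prove (1) and (2) under (II), and to show that in type $G_2$, under (I), $L(m)$ is special if and only if $\lambda_1=0$ or $\lambda_2\leq2$.
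\end{lem}

\begin{proof}
In type $A$, reversing the numbering of the nodes exchanges (I) and (II). In the other types we twist by $\sigma$. This replaces $\psi_i^M(z)$ by $\psi_i^M(z^{-1})$, that is, $Y_{i,a}$ by $Y_{i,a^{-1}}^{-1}$. So it preserves thinness and exchanges special and antispecial modules. The highest monomial of $\sigma^*L(m)$ comes from the lowest monomial of $L(m)$, so it is obtained from $m$ by $Y_{i,a}\mapsto Y_{\bar\imath,(\kappa a)^{-1}}$. Here $\bar\imath=i$, except that $n-1$ and $n$ may be swapped in type $D$. This substitution exchanges (I) and (II) and preserves the hypotheses on $\lambda$.
\end{proof}

\section{Proof of the main results}\label{proof}

From now on $m$ is as in \eqref{defm} and $V=L(m)$.

\subsection{Types $A$ and $B$}\label{AB}
Assume (II). We treat two cases together.
\begin{itemize}
\item[(A)] $\Glie$ is arbitrary, and $J=\{1,\dots,k\}$ is a subdiagram of type $A_k$, numbered in order. We put $N=k+1$.
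\item[(B)] $\Glie$ is of type $B_n$ and $J=I$. We put $N=n$.
\end{itemize}
Let $\Omega=J\times\CC^*$ and $\tau=q_1$. For $i\in J$ and $s\in\ZZ$, let $\vt{i,s}$ denote the vertex $(i,\tau^{s-i})$. Define even integers $z_1<\dots<z_N$ by
$$z_1=0,\qquad z_{i+1}=z_i+2\lambda_i+2.$$
Put $t=z_N$ in case (A) and $t=z_N+\lambda_n$ in case (B). By (II), after a shift of the spectral parameter we have $(i,a_i^-)=\vt{i,z_i}$ for all $i\in J$. Then $(i,a_i^+)=\vt{i,z_{i+1}-2}$ for $i<N$, and $(n,a_n^+)=\vt{N,t}$ in case (B).

\subsubsection{The set $S$}
Consider the quiver on the symbols $\vt{i,s}$, for $0\leq i\leq N$ and $s\in\ZZ$, with arrows
\begin{align*}
\sa_{i,s}&:\vt{i-1,s-2}\to\vt{i,s}, & \sbb_{i,s}&:\vt{i,s}\to\vt{i-1,s} &&(1\leq i\leq N),\\
\sd_s&:\vt{N,s}\to\vt{N,s-1}, & \scc_{i,s}&:\vt{i,s}\to\vt{i,s-2} &&(0\leq i<N).
\end{align*}
We shall give each arrow an integer value, denoted by the same symbol, and we abbreviate $\scc_{N,s}=\sd_s+\sd_{s-1}$. The \emph{initial values} are
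\begin{align*}
\sbb_{i,s}&=\one(s\text{ even and }s<z_i), & \scc_{i,s}&=\one(s>t\text{ or }s\in\{z_{i+1},\dots,z_N\}),\\
\sd_s&=\one(s-t\text{ odd and positive}), & \sa_{i,s}&=1-\sbb_{i,s}-\scc_{i-1,s}.
\end{align*}
The formula for $\scc_{i,s}$ is also valid for $i=N$. All these values are $0$ or $1$. Since $\scc_{i-1,s}-\scc_{i,s}=\one(s=z_i)=\sbb_{i,s-2}-\sbb_{i,s}$, we have
\begin{equation}\label{face}
\sa_{i,s}+\sbb_{i,s}+\scc_{i-1,s}=1,\qquad \sa_{i,s}+\scc_{i,s}+\sbb_{i,s-2}=1\qquad(1\leq i\leq N).
\end{equation}
Each of these sums runs over an oriented cycle, which we call a \emph{face}.

Let $v=(v_{i,s})$ be a finitely supported integer valued function on the vertices of the quiver, with $v_{i,s}=0$ for $i\notin J$. The $v$-value of an arrow is
$$\text{initial value}+v(\text{tail})-v(\text{head}).$$
As faces are cycles, \eqref{face} holds for every $v$. We say that $v$ is \emph{admissible} if all $v$-values are $\geq0$. In that case every face has one arrow of value $1$, and its other arrows have value $0$. We put
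$$S=\Big\{m\prod_{i\in J,\,s\in\ZZ} A_{\vt{i,s}}^{-v_{i,s}}\ \Big|\ v\text{ admissible}\Big\}.$$
A monomial of $S$ determines its function $v$.

\begin{lem}\label{expo}
Let $M\in S$, and for $i\in J$ let $y_{i,s}$ be the exponent of $Y_{i,\tau^{s-i}q_i^{-1}}$ in $M$. Then
$$y_{i,s}=\sbb_{i+1,s}-\sbb_{i,s-2}\quad(i<N),\qquad y_{N,s}=\sa_{N,s}-\sbb_{N,s-1}\quad\text{in case (B)},$$
and no other variable $Y_{i,a}$ with $i\in J$ occurs in $M$. In particular $|u_{i,a}(M)|\leq1$ for $i\in J$.
\end{lem}

\begin{proof}
For $v=0$, the first right-hand side is $\one(s\text{ even and }z_i<s<z_{i+1})$. By \eqref{face}, the second is
$$1-\scc_{N,s}-\sbb_{N,s-1}-\sbb_{N,s-2}=\one(z_N<s\leq t).$$
These are the exponents of $m$. For general $v$, both sides of the first formula change by $v_{i+1,s}+v_{i-1,s-2}-v_{i,s}-v_{i,s-2}$. Both sides of the second change by $v_{N-1,s-1}+v_{N-1,s-2}-v_{N,s}-v_{N,s-1}$.
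\end{proof}

\begin{lem}\label{check}
The set $S$ satisfies (a), (b), (c) of Proposition \ref{crit}.
\end{lem}

\begin{proof}
A vertex of $\Omega$ which is not of the form $\vt{i,s}$ is never a pole, addable or removable. So let $\xi=\vt{i,s}$ with $i\in J$. Raising $v_{i,s}$ by $1$ lowers the values of the incoming arrows and raises those of the outgoing arrows. Hence $\xi$ is addable if and only if all incoming arrows have value $1$, and removable if and only if all outgoing arrows have value $1$.

(a) The outgoing arrow $\sbb_{i,s}$ has initial value $1$ only if $s<z_i$. The outgoing arrow $\scc_{i,s}$ (or $\sd_s$ if $i=N$) has initial value $1$ only if $s>z_i$.

(b) We have $\pi_\xi=y_{i,s}-y_{i,s+2}$ if $i<N$, and $\pi_\xi=y_{N,s}-y_{N,s+1}$ if $i=N$. By Lemma \ref{expo} and \eqref{face},
\begin{align*}
\pi_{\vt{i,s}}(M)&=\sa_{i,s}+\sbb_{i,s}+\scc_{i,s+2}+\sa_{i+1,s+2}+\sbb_{i+1,s}+\scc_{i,s}-2\qquad(i<N),\\
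\pi_{\vt{N,s}}(M)&=\sa_{N,s}+\sbb_{N,s}+\sd_{s+1}+\sd_s-1.
\end{align*}
Each line lists all the arrows at $\xi$, alternately incoming and outgoing. Two cyclically consecutive arrows of the list lie in a common face, so they do not both have value $1$. Hence at most half of the arrows have value $1$, and exactly half do if and only if these are all the incoming or all the outgoing ones. This is (b).

(c) Admissibility is a system of inequalities $v(\text{head})-v(\text{tail})\leq\text{constant}$. So it is preserved by pointwise maximum and minimum. The maximum and the minimum of the functions of $MA_\xi$ and $MA_\eta$ are those of $M$ and $MA_\xi A_\eta$.
\end{proof}

\subsubsection{Conclusion}

\begin{prop}\label{levi}
In cases (A) and (B), $V^\Omega$ is thin and $m$ is its only dominant monomial. If $J=I$, then $V$ is also antispecial.
\end{prop}

\begin{proof}
By Proposition \ref{crit}, $V^\Omega$ is thin and its monomials lie in $S$. Suppose that $M$ and $M'=MA_{i,a}^{-1}$ are both in $S$. The exponents of $Y_{i,aq_i^{-1}}$ and $Y_{i,aq_i}$ in $M$ differ by $\pi_{(i,a)}(M)=1$, and both drop by $1$ in $M'$. By the bound in Lemma \ref{expo}, they are $(1,0)$ in $M$ and $(0,-1)$ in $M'$. So $M$ is not antidominant and $M'$ is not dominant.

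Every monomial of $V^\Omega$ other than $m$ is such an $M'$. If $J=I$, every monomial of $V$ other than the lowest one is such an $M$, because some $F_\xi(r)$ is non-zero on its $l$-weight space.
\end{proof}

Taking $J=I$, we obtain Theorem \ref{main} (1).

\subsection{Types $C$, $D$, $F_4$ and $G_2$}\label{CD}
Assume (II) and the hypotheses of Theorem \ref{main} (2). We use case (A) above, with $k=n-2$ in types $C$, $D$, $F_4$ and $k=1$ in type $G_2$. Each node $j\notin J$ is of one of two kinds:
\begin{itemize}
\item $j$ is adjacent to $k$ and to no other node of $J$, and $q^{-B_{k,j}}=\tau$;
\item $j$ is adjacent to no node of $J$, and $\lambda_j=0$.
\end{itemize}
The nodes of the first kind all have the same $a_j^+$, which we call $b$. (There is only one such node, except in type $D$, where we use $\lambda_{n-1}=\lambda_n$.) By (II), $m$ and $b$ satisfy the hypothesis of Lemma \ref{neg}.

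Let $M$ be a monomial of $V^\Omega$. Its function $v$ is admissible and $\geq0$. The inequalities $\sbb_{N,s}\geq0$ and $\scc_{k,s}\geq0$ give
$$v_{k,s}\leq\one(s\text{ even and }s<z_N),\qquad v_{k,s-2}\leq v_{k,s}\quad(s<z_N).$$
So for some $h\geq0$, the vertices at node $k$ involved in $M$ are the $(k,a_k^+\tau^{-2p})$ with $0\leq p<h$, each occurring once. For $j$ of the first kind we have $a_j^-=a_k^+\tau$, and \eqref{piA} telescopes:
\begin{align*}
\pi_{(j,a)}(M)&=\one(a=b)-\one(a=a_k^+\tau)+\sum_{p=0}^{h-1}\Big(\one(a=a_k^+\tau^{1-2p})-\one(a=a_k^+\tau^{-1-2p})\Big)\\
&=\one(a=b)-\one(a=a_k^+\tau^{1-2h}).
\end{align*}
For $j$ of the second kind, $\psi_j^M=1$. So every pole of $M$ outside $\Omega$ has the form $(j,b)$.

By Corollary \ref{exit}, a monomial of $V$ which is not a monomial of $V^\Omega$ involves some $(j,b)$. By Lemma \ref{neg} it is not dominant. With Proposition \ref{levi}, this shows that $V$ is special, and Theorem \ref{main} (2) is proved.

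\subsection{Type $G_2$, condition (I)}
If $\lambda_1=0$, then $m$ also satisfies (II) for another choice of $a_1$, so $V$ is special. Assume that $\lambda_1\geq1$. Write $i_p$ for $Y_{i,q^p}$ and, in this subsection, $(i,p)$ for the vertex $(i,q^p)$. Then
$$A_{(1,p)}=1_{p-3}1_{p+3}2_{p-2}^{-1}2_p^{-1}2_{p+2}^{-1},\qquad A_{(2,p)}=2_{p-1}2_{p+1}1_p^{-1}.$$
After a shift,
$$m=2_{1-2\lambda_2}\cdots2_{-3}2_{-1}\,X,\qquad X=1_61_{12}\cdots1_{6\lambda_1}.$$
The only pole of $X$, and of $1_0X$, is the simple pole $\zeta=(1,6\lambda_1+3)$.

\subsubsection{The case $\lambda_2\leq2$}
Let $\Omega$ be the set of all vertices except $\zeta$. By Lemma \ref{neg}, every dominant monomial of $V$ is a monomial of $V^\Omega$. According as $\lambda_2=0$, $1$ or $2$, let $S$ be $\{X\}$, or the chain
$$2_{-1}X\xrightarrow{(2,0)}2_1^{-1}1_0X,$$
or the chain
\begin{multline*}
2_{-3}2_{-1}X\xrightarrow{(2,0)}2_{-3}2_1^{-1}1_0X\xrightarrow{(2,-2)}2_{-1}^{-1}2_1^{-1}1_{-2}1_0X\\
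\xrightarrow{(1,1)}2_31_4^{-1}1_0X\xrightarrow{(2,4)}2_5^{-1}1_0X.
\end{multline*}
An arrow labelled $\xi$ is multiplication by $A_\xi^{-1}$. The poles in $\Omega$ of each monomial are simple, and they are the labels of the arrows next to it. So (a) and (b) of Proposition \ref{crit} hold. Condition (c) is empty, as the monomials of $S$ have distinct depths. Since $m$ is the only dominant monomial in $S$, the module $V$ is special.

\subsubsection{The case $\lambda_2\geq3$}
Write $m=m_*\,2_{-5}2_{-3}2_{-1}1_6$. Here $m_*$ is a product of variables $2_p$ with $p\leq-7$ and $1_p$ with $p\geq12$. Define $M_0=m$ and $M_{e+1}=M_eA_{\xi_e}^{-1}$ by the following table.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
e&M_e/m_*&\xi_e\\ \hline
0&2_{-5}2_{-3}2_{-1}\,1_6&(2,0)\\
1&2_{-5}2_{-3}2_1^{-1}\,1_01_6&(2,-2)\\
2&2_{-5}2_{-1}^{-1}2_1^{-1}\,1_{-2}1_01_6&(2,-4)\\
3&2_{-3}^{-1}2_{-1}^{-1}2_1^{-1}\,1_{-4}1_{-2}1_01_6&(1,1)\\
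4&2_{-3}^{-1}2_3\,1_{-4}1_01_4^{-1}1_6&(1,-1)\\
5&2_{-1}2_12_3\,1_01_2^{-1}1_4^{-1}1_6&(2,4)\\
6&2_{-1}2_12_5^{-1}\,1_01_2^{-1}1_6&(2,2)\\
7&2_{-1}2_3^{-1}2_5^{-1}\,1_01_6&(2,0)\\
8&2_1^{-1}2_3^{-1}2_5^{-1}\,1_0^21_6&(1,3)\\
9&1_0&
\end{array}$$
For $0\leq e\leq8$ we read off $\pi_{\xi_e}(M_e)=1$. Moreover $M_eA_{\xi_e}\notin\M(V)$. For $e\neq7$, this is because $M_e$ does not involve $\xi_e$. For $e=7$, the monomial $M_7A_{(2,0)}$ is different from $m$ and involves neither of the poles $(2,0)$, $\zeta$ of $m$. So it is excluded by Corollary \ref{exit} with $\Omega=\emptyset$.

Corollary \ref{exist} now shows successively that $M_1,\dots,M_9\in\M(V)$. The monomial $M_9=m_*1_0$ is dominant and different from $m$, so $V$ is not special. By Lemma \ref{sym}, this completes the proof of Theorem \ref{main}.\qed

\begin{rem}
In \cite[Section 5.3]{H2}, the variable which is $1_6^{-1}$ in our notation is taken to come only from the factor $L(2_{-1})$ of a tensor product of fundamental modules. It also occurs in the monomial $2_51_6^{-1}$ of $L(2_{-5})$, and this factor is present exactly when $\lambda_2\geq3$.
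\end{rem}

\section{Applications}\label{app}

By \cite{FM}, the Frenkel-Mukhin algorithm computes the $q$-characters of all the special modules of Theorem \ref{main}. Twisting by $\sigma$ gives those of the antispecial ones. In types $A$ and $B$ the proof also describes the answer.

\begin{cor}
Let $\Glie$ be of type $A$ or $B$, let $m$ satisfy (II), and let $S$ be as in Section \ref{AB} with $J=I$. Then $\chi_q(L(m))$ is the sum, without multiplicities, of the monomials obtained from $m$ by repeatedly multiplying by $A_\xi^{-1}$ with $\xi$ addable.
\end{cor}

\begin{proof}
Since $V$ is thin and $\M(V)\subset S$, every monomial of $V$ is obtained in this way and has multiplicity $1$. Conversely, let $\xi$ be addable at $M\in\M(V)$. Then $\xi$ is a pole of $M$. The outgoing arrows at $\xi$ have value $0$, so $MA_\xi\notin S$. Hence $MA_\xi^{-1}\in\M(V)$ by Corollary \ref{exist}.
\end{proof}

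\end{document}
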